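\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Lp}{L^p(\Omega)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Modulation Equations in Large Domains:\\
A Short Proof of the Stochastic Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
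\maketitle

\begin{abstract}
We give a short proof of the theorem of Bl\"omker, Hairer and Pavliotis on the
approximation of the stochastic Swift-Hohenberg equation in a large domain by the
stochastic Ginzburg-Landau equation. The hypotheses are unchanged, and so is the
conclusion: the error is of order $\eps^{3/2-\kappa}$, uniformly in space and time and
in all moments. The proof combines one deterministic stability estimate, which serves
both equations, with a comparison of two symbols and Kolmogorov's criterion.
\end{abstract}

\tableofcontents

\section{Introduction}

We revisit the justification of the stochastic Ginzburg-Landau equation as the amplitude
equation for the stochastic Swift-Hohenberg equation. Without noise, results of this kind
are classical, see \cite{CE,KSM} for the real line and \cite{MSZ} for large intervals.
With noise and on a fixed interval, the amplitude solves a stochastic ordinary
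differential equation \cite{BMS}. On an interval of length of order $1/\eps$ it solves a
partial differential equation driven by space-time white noise, and it is too rough for
the deterministic arguments to apply.

This case was settled by Bl\"omker, Hairer and Pavliotis \cite{BHP}. Their proof expands
the stochastic convolutions in double series in space and time, and compares them
separately in three regions of wavenumbers. It also needs a theorem on the concentration
of the amplitude in Fourier space, operator bounds in an $\eps$-dependent Sobolev scale,
separate a priori bounds for the amplitude, and energy estimates closed by interpolation
inequalities.

Later work has concerned different settings. On the whole line with white noise, Bianchi
and Bl\"omker \cite{BB} treated the linear problem, and Bianchi, Bl\"omker and Schneider
\cite{BBS} bounded the nonlinear error in a weighted $L^2$-norm. Logioti and Schneider
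\cite{LS} use the Wiener algebra to obtain a bound with high probability in any dimension.
They require noise with summable Fourier coefficients, which excludes white noise in the
amplitude equation. None of these results contains the theorem of \cite{BHP}. The purpose
of this article is to prove that theorem in full, without any of the tools listed in the
previous paragraph.

\subsection{Setting and results}

Fix $L>0$ and $\nu\in\R$. For $\eps\in(0,1]$, let $U$ be the real-valued solution to
\begin{equation}\label{e:SH}\tag{SH}
\partial_t U=-(1+\partial_x^2)^2U+\eps^2\nu U-U^3+\eps^{3/2}\xi_\eps
\end{equation}
on $D_\eps=[-L/\eps,L/\eps]$ with periodic boundary conditions. The noise is centred
Gaussian with $\E\,\xi_\eps(x,t)\xi_\eps(x',t')=\delta(t-t')q^\eps(x-x')$, where $q^\eps$
is even and $2L/\eps$-periodic. We index its Fourier coefficients by
$\Gamma=\frac{\pi}{L}\Z$:
\[
q^\eps_k=\int_{D_\eps}q^\eps(x)e^{-i\eps kx}\,dx\ge0\;,\qquad k\in\Gamma\;.
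\]

\begin{assumption}\label{ass:q}
There is a bounded and globally Lipschitz function $\hat q\ge 0$ such that
$|\sqrt{q^\eps_k}-\sqrt{\hat q(\eps k)}|\le C\eps$ for all $k\ge0$ in $\Gamma$ and all
$\eps\in(0,1]$.
\end{assumption}

This restates Assumptions 7.3 and 7.4 of \cite{BHP}.\footnote{Statements of \cite{BHP}
are numbered as in its first arXiv version. The inequality is written there for small
$\eps$; for $\eps$ away from $0$ it only says that the $q_k^\eps$ are bounded.}
White noise corresponds to $q_k^\eps=\hat q=1$. With $\sigma=\sqrt{\hat q(1)}$, the
amplitude equation is
\begin{equation}\label{e:GL}\tag{GL}
\partial_T a=4\partial_X^2a+\nu a-3|a|^2a+\sigma\eta\;,\qquad a(0)=a_0\;.
\end{equation}
Here $\eta$ is complex space-time white noise on $[-L,L]$, and the boundary condition is
that $a(X,T)e^{iX/\eps}$ be $2L$-periodic. We use the class of initial conditions of
\cite[Definition 3.2]{BHP}.

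\begin{definition}\label{def:adm}
Let $N$ be an integer nearest to $L/(\eps\pi)$, and write
$a_0(X)e^{iX/\eps}=A_0(X)e^{i\pi NX/L}$. The random function $a_0$, which may depend on
$\eps$, is \emph{admissible} if $A_0=W_0+A_1$, where, with constants independent of $\eps$,
\begin{enumerate}
\item $A_1$ lies in the periodic Sobolev space $H^1$, and $\E\|A_1\|_{H^1}^p\le C_p$ for
all $p\ge1$;
\item $W_0$ is centred Gaussian, and its Fourier coefficients satisfy
$|\E\,W_{0,n}\overline{W_{0,n'}}|\le C\delta_{nn'}/(1+n^2)$ for all $n,n'\in\Z$.
\end{enumerate}
\end{definition}

We prove the following statement, which is the main result of \cite{BHP} (Theorems 1.2
and 4.1 there).

\begin{theorem}[Approximation]\label{theo:main}
Let Assumption~\ref{ass:q} hold. There is a joint realisation of $\xi_\eps$ and $\eta$
with the following property. Let $a$ solve \eqref{e:GL} with admissible $a_0$, and let $U$
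solve \eqref{e:SH} with $U(x,0)=2\eps\Re(a_0(\eps x)e^{ix})$. Then, for all $T_0>0$,
$\kappa>0$ and $p\ge1$, there is a constant $C$ such that
\[
\Big(\E\sup_{\eps^2t\in[0,T_0]}\,\sup_{x\in D_\eps}
\big|U(x,t)-2\eps\Re\big(a(\eps x,\eps^2t)e^{ix}\big)\big|^p\Big)^{1/p}
\le C\eps^{3/2-\kappa}
\]
for all $\eps\in(0,1]$.
\end{theorem}

The same realisation works for every $T_0$. The results of \cite{BHP} on attractivity and
on invariant measures are neither used nor reproved here.

The proof is short for two reasons. First, both equations are gradient flows with a
monotone cubic term. Testing with the error and then with its time derivative bounds the
error in terms of the residual (Lemma~\ref{lem:stab}). The same lemma, applied to the
``approximation'' $0$, is the a priori estimate for the amplitude. Second, we keep the
carrier wave attached to the amplitude, so that both equations are posed on one lattice of
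wavenumbers. Their linear parts are then compared by one inequality that holds at every
wavenumber (Lemma~\ref{lem:symb}). It handles the initial condition, the noise and the
nonlinearity alike, and no projections in Fourier space are needed.

Several ideas come from earlier work. The overall scheme is that of \cite{BHP}: bound a
residual, subtract it from the error, and estimate what is left first in $L^2$ and then in
an energy norm. The noises are coupled through their Fourier modes in \cite{BHP}, and
through all positive wavenumbers, as here, in \cite{BB}. It is shown in \cite{BBS} that
the amplitude inherits H\"older regularity from its Gaussian part, and that this suffices
to control the residual. Testing a gradient flow with the time derivative is classical.
No estimate from these papers is assumed.

The article is arranged as follows. Section~\ref{sec:reform} rescales the equations,
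couples the noises and compares the symbols. Section~\ref{sec:res} bounds the residual,
and Section~\ref{sec:main} deduces Theorem~\ref{theo:main} from the stability lemma.
Section~\ref{sec:lin} treats the linear equations. The appendix contains Kolmogorov's
criterion and the a priori bound on the amplitude. The proofs of Lemma~\ref{lem:stab} and
Theorem~\ref{theo:lin} do not depend on Section~\ref{sec:res} or on each other.

\section{Reformulation of the Problem}\label{sec:reform}

Set $U(x,t)=\eps u(\eps x,\eps^2t)$ and $b(X,T)=a(X,T)e^{iX/\eps}$. From now on we write
$(x,t)$ for the slow variables. Both $u$ and $b$ are $2L$-periodic, and with
$F_c(v)=(\nu+1)v-c|v|^2v$ they solve
\begin{equation}\label{e:resc}
\partial_tu+\cL u=F_1(u)+\xi\;,\qquad
\partial_tb+\cM b=F_3(b)+\sigma e^{ix/\eps}\eta\;.
\end{equation}
The initial conditions are $2\Re b_0$ and $b_0=a_0e^{ix/\eps}$, and the noise
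$\xi(x,t)=\eps^{-3/2}\xi_\eps(x/\eps,t/\eps^2)$ has covariance
\begin{equation}\label{e:cov}
\E\,\xi(x,t)\xi(x',t')=\delta(t-t')\,\frac1{2L}\sum_{k\in\Gamma}q_k^\eps e^{ik(x-x')}\;.
\end{equation}
The operators $\cL=1+\eps^{-2}(1+\eps^2\partial_x^2)^2$ and
$\cM=1-4(\partial_x-i/\eps)^2$ are diagonal in the orthonormal basis
$e_k=e^{ikx}/\sqrt{2L}$, $k\in\Gamma$. Their symbols are
\[
\ell_k=1+j^2(2+\eps j)^2\;,\qquad m_k=1+4j^2\;,\qquad\text{where}\quad j=k-1/\eps\;.
\]
The letter $j$ always has this meaning. Note that $\ell_{-k}=\ell_k$, so $\cL$ commutes
with $\Re$. Our task is to show that $u$ is close to $\psi=2\Re b$. The two equations are
linked by the closeness of $\ell_k$ and $m_k$ for small $\eps j$, and by the identity
\begin{equation}\label{e:cubic}
F_1(\psi)=2\Re\big(F_3(b)-b^3\big)\;.
\end{equation}

\subsection{Notations, noises, and mild solutions}

We fix $T_0>0$. We write $\hat f(k)$ for the coefficients of $f$ in the basis $(e_k)$,
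$\|\cdot\|$ for the norm of $L^2([-L,L])$, $\|\cdot\|_\infty$ for the supremum over
$\R\times[0,T_0]$, and $\cC^\alpha$ for the algebra of bounded $\alpha$-H\"older
functions on $\R$. Constants $C$ are deterministic and independent of $\eps$ and $k$. For
a Fourier multiplier $\Lambda$ with symbol $\lambda_k\ge1$, we set
\[
\|v\|_\Lambda^2=\sum_k\lambda_k|\hat v(k)|^2\;,\qquad
(I_\Lambda f)(t)=\int_0^te^{-(t-s)\Lambda}f(s)\,ds\;.
\]

Let $(\beta_k)_{k\in\Gamma}$ be independent standard complex Brownian motions, so that
$\E|\beta_k(t)|^2=t$ and $\E\beta_k(t)^2=0$, and take them independent of $a_0$. The joint
realisation in Theorem~\ref{theo:main} is
\[
\eta=e^{-ix/\eps}\sum_ke_k\dot\beta_k\;,\qquad
\xi=2\Re\sum_k\sigma_ke_k\dot\beta_k\;,\qquad
\sigma_k=\begin{cases}\sqrt{q_k^\eps}&k>0,\\ \sqrt{q_0^\eps/2}&k=0,\\ 0&k<0.\end{cases}
\]
Since the functions $e^{-ix/\eps}e_k$ form an orthonormal basis, $\eta$ is complex white
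noise. The spatial covariance of $\xi$ is $\frac1{2L}\sum_{k\ge0}2\sigma_k^2\cos k(x-x')$,
in agreement with \eqref{e:cov}. We collect the initial condition and the noise in
\begin{equation}\label{e:yz}
\begin{split}
y(t)&=\sum_ke_k\Big(e^{-t\ell_k}\hat b_0(k)
   +\sigma_k\int_0^te^{-(t-s)\ell_k}\,d\beta_k(s)\Big)\;,\\
z(t)&=\sum_ke_k\Big(e^{-tm_k}\hat b_0(k)
   +\sigma\int_0^te^{-(t-s)m_k}\,d\beta_k(s)\Big)\;.
\end{split}
\end{equation}
These fields have continuous versions by Theorem~\ref{theo:lin}. The mild solutions to
\eqref{e:resc} are the continuous functions satisfying
\begin{equation}\label{e:mild}
u=2\Re y+I_\cL F_1(u)\;,\qquad b=z+I_\cM F_3(b)\;.
\end{equation}
Their existence and uniqueness is part of Lemma~\ref{lem:stab}.

\subsection{Comparison of the symbols}

All of the smallness in the linear comparison comes from the weight
\begin{equation}\label{e:theta}
\theta_k=\min\{1,\eps\sqrt{m_k}\}\;,\qquad\text{which satisfies}\quad
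\theta_k\le\eps^sm_k^{s/2}\quad\text{for all } s\in[0,1]\;.
\end{equation}

\begin{lemma}\label{lem:symb}
For all $k\in\Gamma$, $t\ge0$ and $s>1/2$, one has
\begin{gather}
\ell_k\le m_k^2\;,\qquad \frac{\sigma_k^2}{\ell_k}\le\frac{C}{m_k}\;,\qquad
\sum_{k}\big(\ell_k^{-s}+m_k^{-s}\big)\le C_s\;,\label{e:size}\\
|e^{-t\ell_k}-e^{-tm_k}|\le\theta_k\big(e^{-t\ell_k/2}+e^{-tm_k/2}\big)\;,\qquad
|\sigma_k-\sigma|^2\le C\theta_k\;.\label{e:comp}
\end{gather}
\end{lemma}

\begin{proof}
We have $\ell_k\le1+8j^2+2j^4\le m_k^2$. For $k\ge0$ we have $2+\eps j\ge1$, and so
$\ell_k\ge m_k/4$. This gives the rest of \eqref{e:size}, because $\sigma_k$ is bounded
and vanishes for $k<0$, $\ell_k$ is even, and $j$ runs through a translate of $\Gamma$.

Next, $|\ell_k-m_k|\le\theta_k\max\{\ell_k,m_k\}$. This is trivial if $\theta_k=1$.
Otherwise $|\eps j|<1$, and
$|\ell_k-m_k|=\eps|j|^3|4+\eps j|\le5\eps|j|^3\le\eps m_k^{3/2}=\theta_km_k$.
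For $0<\lambda\le\lambda'$ one has
\[
0\le e^{-t\lambda}-e^{-t\lambda'}
=(\lambda'-\lambda)\int_0^te^{-(t-s)\lambda}e^{-s\lambda'}\,ds
\le\frac{\lambda'-\lambda}{\lambda'}\;.
\]
Hence $|e^{-t\ell_k/2}-e^{-tm_k/2}|\le\theta_k$, and factoring the difference of squares
gives the first bound in \eqref{e:comp}. The second is trivial for $k\le0$, where
$\theta_k=1$. For $k>0$, Assumption~\ref{ass:q} yields
$|\sigma_k-\sigma|^2\le C\eps^2+2|\hat q(1+\eps j)-\hat q(1)|\le C\theta_k$.
\end{proof}

\section{Bounds on the Residual}\label{sec:res}

As in \cite{BHP}, the residual is the defect of $\psi=2\Re b$ in the first equation of
\eqref{e:mild}:
\[
\Res=2\Re y+I_\cL F_1(\psi)-\psi\;.
\]

\begin{theorem}[Residual]\label{theo:res}
For all $\alpha\in(0,1/2)$ and $p\ge1$, one has $\E\|\Res\|_\infty^p\le C\eps^{\alpha p}$.
\end{theorem}

The proof uses the familiar decay of the Fourier coefficients of a H\"older function.

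\begin{lemma}\label{lem:RL}
Let $\omega\in\R$ and $g\in\cC^\alpha$, and suppose that $f=e^{i\omega x}g$ is
$2L$-periodic. Then $|\hat f(k)|\le C\|g\|_{\cC^\alpha}(1+|k-\omega|)^{-\alpha}$, with $C$
independent of $\omega$.
\end{lemma}

\begin{proof}
We may assume that $|k-\omega|\ge1$. Shifting the periodic integrand by
$h=\pi/(k-\omega)$ gives
$2\sqrt{2L}\,\hat f(k)=\int_{-L}^L(g(x)-g(x+h))e^{-i(k-\omega)x}\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:res}]
By \eqref{e:cubic} and \eqref{e:mild},
\[
\Res=2\Re\Big[(y-z)+(I_\cL-I_\cM)F_3(b)-I_\cL b^3\Big]\;.
\]
The term $y-z$ obeys the required bound by Theorem~\ref{theo:lin}. Let
$R=1+\sup_{t\le T_0}\|a(t)\|_{\cC^\alpha}$. Its moments are bounded uniformly in $\eps$ by
Proposition~\ref{prop:apriori}, so it suffices to bound the other two terms by
$CR^3\eps^\alpha$. We do this by summing the moduli of their Fourier coefficients.

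Since $F_3(b)=e^{ix/\eps}F_3(a)$, Lemma~\ref{lem:RL} bounds the $k$th coefficient of
$F_3(b)$ by $CR^3m_k^{-\alpha/2}$. Integrating \eqref{e:comp} in time, and then using
\eqref{e:theta} and \eqref{e:size}, we find
\[
\|(I_\cL-I_\cM)F_3(b)\|_\infty
\le CR^3\sum_k\theta_km_k^{-\alpha/2}\big(\ell_k^{-1}+m_k^{-1}\big)\le CR^3\eps^\alpha\;.
\]
Since $b^3=e^{3ix/\eps}a^3$, we find in the same way
\[
\|I_\cL b^3\|_\infty\le CR^3\sum_k\ell_k^{-1}(1+|k-3/\eps|)^{-\alpha}
\le CR^3\eps^\alpha\sum_k\ell_k^{-3/4}\le CR^3\eps^\alpha\;.
\]
The middle inequality holds because $|k-3/\eps|\ge1/\eps$ for $k\le2/\eps$, while
$\ell_k^{-1/4}\le\eps^{1/2}\le\eps^\alpha$ for $k>2/\eps$.
\end{proof}

\begin{remark}
The two semigroups are not close in operator norm. At the wavenumber nearest to
$-1/\eps$, the symbol $\ell_k$ is of order $1$ and $m_k$ is of order $\eps^{-2}$. In the
proof above, such modes are harmless because of the regularity of $a$.
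\end{remark}

\section{Main Approximation Result}\label{sec:main}

In the slow variables, Theorem~\ref{theo:main} takes the following form.

\begin{theorem}[Approximation]\label{theo:approx}
For all $\alpha\in(0,1/2)$ and $p\ge1$, one has
$\E\|u-\psi\|_\infty^p\le C\eps^{\alpha p}$.
\end{theorem}

Indeed, the error in Theorem~\ref{theo:main} equals $\eps\|u-\psi\|_\infty$, and we may
choose any $\alpha\ge1/2-\kappa$ in $(0,1/2)$. The proof rests on a deterministic lemma,
which says that if one Picard iteration moves a function only a little, then it lands
close to the solution. All functions in the lemma are complex-valued, continuous on
$\R\times[0,T_0]$ and $2L$-periodic in $x$.

\begin{lemma}[Stability]\label{lem:stab}
Let $c>0$, and let $\Lambda$ have symbol $\lambda_k\ge1$ with $\sum_k\lambda_k^{-1}\le S$.
For every $Z$, the equation $v=Z+I_\Lambda F_c(v)$ has a unique solution. If $\varphi$ is
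arbitrary and $w=Z+I_\Lambda F_c(\varphi)$, then
\begin{equation}\label{e:stab}
\|v-w\|_\infty+\sup_{t\le T_0}\|v(t)-w(t)\|_\Lambda
\le C\big(1+\|\varphi\|_\infty+\|w\|_\infty\big)^4\,\|w-\varphi\|_\infty\;,
\end{equation}
where $C$ depends only on $L$, $T_0$, $\nu$, $c$ and $S$.
\end{lemma}

\begin{proof}
Let $v$ be a solution on some interval $[0,T]\subset[0,T_0]$. Set $r=v-w$,
$K=1+\|\varphi\|_\infty+\|w\|_\infty$ and $g=F_c(w)-F_c(\varphi)$, so that
$|g|\le CK^2\|w-\varphi\|_\infty$ and
\begin{equation}\label{e:r}
\partial_tr+\Lambda r=F_c(w+r)-F_c(w)+g\;,\qquad r(0)=0\;.
\end{equation}
The right-hand side, call it $G$, is continuous. In each mode we have
$|\partial_t\hat r|^2+\lambda_k^2|\hat r|^2+\lambda_k\partial_t|\hat r|^2=|\hat G|^2$.
Integrating and summing shows that $\partial_tr$ and $\Lambda r$ are square integrable in
space and time. As $r$ is also bounded, we may test \eqref{e:r} with $r$ and with
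$\partial_tr$ in the scalar product $\langle f,f'\rangle=\Re\int_{-L}^L f\bar f'\,dx$.

We test with $r$ first. For complex numbers $\zeta$ and $\omega$,
\[
\Re\big[(|\zeta|^2\zeta-|\omega|^2\omega)\overline{(\zeta-\omega)}\big]
=\tfrac12(|\zeta|^2+|\omega|^2)|\zeta-\omega|^2+\tfrac12(|\zeta|^2-|\omega|^2)^2
\ge\tfrac14|\zeta-\omega|^4\;.
\]
Therefore $\frac12\frac{d}{dt}\|r\|^2+\frac c4\|r\|_{L^4}^4\le C\|r\|^2+\|g\|^2$, and
Gronwall's lemma gives
\begin{equation}\label{e:first}
\int_0^T\big(\|r\|^2+\|r\|_{L^4}^4\big)\,dt\le C\int_0^T\|g\|^2\,dt\;.
\end{equation}

Now move the term of degree three in $r$ to the left-hand side of \eqref{e:r}:
\[
\partial_tr+\Lambda r+c|r|^2r=h\;,\qquad |h|\le|g|+CK^2\big(|r|+|r|^2\big)\;.
\]
Testing with $\partial_tr$ gives
\[
\frac{d}{dt}\Big(\frac12\|r\|_\Lambda^2+\frac c4\|r\|_{L^4}^4\Big)
=\langle h,\partial_tr\rangle-\|\partial_tr\|^2\le\|h\|^2
\le CK^4\big(\|g\|^2+\|r\|^2+\|r\|_{L^4}^4\big)\;.
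\]
By \eqref{e:first}, it follows that
\[
\sup_{t\le T}\|r\|_\Lambda^2\le CK^4\int_0^T\|g\|^2\,dt\le CK^8\|w-\varphi\|_\infty^2\;.
\]
Since $\sup_x|r|\le(S/2L)^{1/2}\|r\|_\Lambda$ by Cauchy-Schwarz, this is \eqref{e:stab} on
$[0,T]$.

Finally, on a time interval of length $\tau$, the operator $I_\Lambda$ acts on continuous
functions with norm at most $\sum_k\min\{\tau,\lambda_k^{-1}\}$, which tends to $0$ with
$\tau$. By the contraction principle there is a unique local solution, and it can be
continued for as long as it stays bounded. The estimate with $\varphi=0$ and $w=Z$ shows
that it does stay bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:approx}]
Apply Lemma~\ref{lem:stab} with $\Lambda=\cL$, $c=1$, $Z=2\Re y$ and $\varphi=\psi$. By
\eqref{e:size}, $S$ can be taken independent of $\eps$. Then $v=u$ and $w=\psi+\Res$, so
that, almost surely,
\[
\|u-\psi\|_\infty\le C\big(1+\|\psi\|_\infty+\|\Res\|_\infty\big)^4\,\|\Res\|_\infty\;.
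\]
Since $|\psi|\le2|a|$, the claim follows from the Cauchy-Schwarz inequality,
Theorem~\ref{theo:res} and Proposition~\ref{prop:apriori}.
\end{proof}

\section{Approximation of the Linear Equations}\label{sec:lin}

We now estimate the fields in \eqref{e:yz}. A tilde denotes removal of the carrier wave,
as in $\tilde z=e^{-ix/\eps}z$.

\begin{theorem}\label{theo:lin}
The fields $y$ and $z$ have continuous versions. For all $\alpha\in(0,1/2)$ and $p\ge1$,
\[
\E\|y-z\|_\infty^p\le C\eps^{\alpha p}\;,\qquad
\E\sup_{t\le T_0}\|\tilde z(t)\|_{\cC^\alpha}^p\le C\;.
\]
\end{theorem}

Admissibility is used only through the next inequality, which lets us treat the initial
condition and the noise together.

\begin{lemma}\label{lem:mom}
For every $p\ge1$, all deterministic numbers $c_k$ and all deterministic functions $h_k$,
\[
\Big\|\sum_k\Big(c_k\hat b_0(k)+\int_0^{T_0}h_k\,d\beta_k\Big)\Big\|_{\Lp}^2
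\le C\sum_k\Big(\frac{|c_k|^2}{m_k}+\int_0^{T_0}|h_k|^2\,ds\Big)\;.
\]
The series on the left converges in $\Lp$ whenever the right-hand side is finite.
\end{lemma}

\begin{proof}
It is enough to consider finite sums. For $k=\pi(n+N)/L$ we have
$\hat b_0(k)=W_{0,n}+A_{1,n}$ and $|j-\pi n/L|\le\pi/(2L)$, so $m_k$ is comparable to
$1+n^2$, uniformly in $\eps$. The contributions of $W_0$ and of the $\beta_k$ are each
centred Gaussian. Their $\Lp$-norms are thus bounded by a multiple of their
$L^2(\Omega)$-norms, which we estimate by Definition~\ref{def:adm} and It\^o's isometry.
The contribution of $A_1$ is at most $C\|A_1\|_{H^1}(\sum_k|c_k|^2/m_k)^{1/2}$ by
Cauchy-Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lin}]
Fix $\gamma\in(\alpha,1/2)$, so that $\sum_km_k^{\gamma-1}\le C$. We may assume that $p$
is as large as we wish. For points $P=(x,t)$ and $P'=(x',t')$, let
$d=d(P,P')=|x-x'|+|t-t'|^{1/4}$.

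\medskip\noindent\textbf{Step 1: increments.}
Let $Y$ be $\tilde y$ or $\tilde z$, and let $(\lambda_k,s_k)$ be $(\ell_k,\sigma_k)$ or
$(m_k,\sigma)$ accordingly. In both cases $\lambda_k\le m_k^2$ and
$s_k^2/\lambda_k\le C/m_k$, by \eqref{e:size}. For $t'=t+\tau\ge t$, we have
\begin{gather*}
|e^{ijx}-e^{ijx'}|^2\le4\min\{1,m_k|x-x'|^2\}\;,\qquad
|e^{-t'\lambda_k}-e^{-t\lambda_k}|^2\le\min\{1,m_k^2\tau\}\;,\\
\int_0^{t'}\big|e^{-(t'-s)\lambda_k}-\mathbf 1_{s<t}\,e^{-(t-s)\lambda_k}\big|^2ds
\le\frac{1-e^{-\tau\lambda_k}}{\lambda_k}\le\frac{\min\{1,m_k^2\tau\}}{\lambda_k}\;.
\end{gather*}
Each of these minima is at most $m_k^\gamma d^{2\gamma}$. Applying Lemma~\ref{lem:mom} to
the increments in space and in time, we get
\begin{equation}\label{e:incr}
\|Y(P)-Y(P')\|_{\Lp}^2\le Cd^{2\gamma}\sum_km_k^{\gamma-1}\le Cd^{2\gamma}\;.
\end{equation}
The same lemma gives $\|Y(0,0)\|_{\Lp}\le C$. Kolmogorov's criterion
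(Lemma~\ref{lem:Kol}) now yields the continuous versions, and the stated bound on
$\tilde z$ over $[-2L,2L]$. The bound extends to $\R$, since a translation by $2L$
multiplies $\tilde z$ by a constant of modulus one.

\medskip\noindent\textbf{Step 2: the difference at one point.}
Write
\[
\sigma_ke^{-s\ell_k}-\sigma e^{-sm_k}
=\sigma_k(e^{-s\ell_k}-e^{-sm_k})+(\sigma_k-\sigma)e^{-sm_k}\;.
\]
By Lemma~\ref{lem:symb}, the square of this expression has integral over $s\ge0$ at most
\[
C\sigma_k^2\theta_k^2\big(\ell_k^{-1}+m_k^{-1}\big)+C\theta_km_k^{-1}
\le C\theta_km_k^{-1}\;.
\]
Moreover, $|e^{-t\ell_k}-e^{-tm_k}|^2\le4\theta_k$. Hence $D=\tilde y-\tilde z$ satisfies,
by Lemma~\ref{lem:mom} and \eqref{e:theta},
\begin{equation}\label{e:point}
\|D(P)\|_{\Lp}^2\le C\sum_k\frac{\theta_k}{m_k}
\le C\eps^{2\gamma}\sum_km_k^{\gamma-1}\le C\eps^{2\gamma}\;.
\end{equation}

\medskip\noindent\textbf{Step 3: the supremum.}
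Together, \eqref{e:incr} and \eqref{e:point} give
\[
\|D(P)-D(P')\|_{\Lp}\le C\min\{\eps,d\}^\gamma\le C\eps^\alpha d^{\gamma-\alpha}\;.
\]
Since $D$ vanishes at $t=0$ and $|D|=|y-z|$ is periodic in $x$, Lemma~\ref{lem:Kol} with
$M=C\eps^\alpha$ gives $\E\|y-z\|_\infty^p\le C\eps^{\alpha p}$.
\end{proof}

\appendix
\section{Technical Estimates}

\subsection{Kolmogorov's criterion}

We use the standard anisotropic form of the criterion, see for example
\cite[Theorem 1.4.1]{Kun}. We recall its proof because we need the dependence on $M$.

\begin{lemma}\label{lem:Kol}
Let $Q=[-2L,2L]\times[0,T_0]$, $0<\rho'<\rho\le1$ and $p>5/(\rho-\rho')$. Suppose that a
random field $Y$ satisfies $\|Y(P)-Y(P')\|_{\Lp}\le Md(P,P')^\rho$ on $Q$, with $d$ as in
Section~\ref{sec:lin}. Then $Y$ has a continuous version, and
\[
\Big\|\sup_{P\ne P'}\frac{|Y(P)-Y(P')|}{d(P,P')^{\rho'}}\Big\|_{\Lp}\le CM\;,
\]
where $C$ depends only on $Q$, $\rho$, $\rho'$ and $p$.
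\end{lemma}

\begin{proof}
At level $n$, divide $Q$ into $2^n$ equal parts in space and $2^{4n}$ in time. Let
$\Delta_n$ be the largest increment of $Y$ between two corners of one cell. There are
$2^{5n}$ cells, each of $d$-diameter $C2^{-n}$, so
$\|\Delta_n\|_{\Lp}\le CM2^{5n/p-\rho n}$. Two grid points at distance of order $2^{-n}$
are joined by a path that uses a bounded number of such increments from each level
$n'\ge n$. Over all grid points, the supremum is therefore at most
$C\sum_n2^{\rho'n}\Delta_n$, which has $\Lp$-norm at most $CM$. The continuous extension
from the grid points is a version of $Y$, because $Y$ is continuous in probability.
\end{proof}

\subsection{A priori bound on the amplitude}

\begin{proposition}\label{prop:apriori}
For all $\alpha\in(0,1/2)$ and $p\ge1$, one has
$\E\sup_{t\le T_0}\|a(t)\|_{\cC^\alpha}^p\le C$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:stab} with $\Lambda=\cM$, $c=3$, $Z=z$ and $\varphi=0$ gives
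$\sup_t\|b-z\|_\cM\le C(1+\|z\|_\infty)^5$. Since $a-\tilde z=e^{-ix/\eps}(b-z)$, we have
\[
\|b-z\|_\cM^2=\int_{x_0}^{x_0+2L}\big(|a-\tilde z|^2+4|\partial_x(a-\tilde z)|^2\big)\,dx
\]
for every $x_0\in\R$. The embedding of $H^1$ into $\cC^{1/2}$ on intervals thus yields
$\sup_t\|a-\tilde z\|_{\cC^\alpha}\le C(1+\|z\|_\infty)^5$, and the claim follows from
Theorem~\ref{theo:lin}.
\end{proof}

\end{document}
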